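# The exact price of punctuality in Metric Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouaknine and Worrell proved that Metric Temporal Logic (MTL) is decidable over finite timed words, with non-primitive recursive complexity, and that its safety fragment can be model checked over infinite words. We strengthen both results, for MTL with past. Negated punctual modalities can be added without restriction, in both time directions, without losing decidability. In particular, specifications whose punctual modalities all occur positively can be model checked in EXPSPACE, even over infinite words. Over finite words we also determine the complexity of each amount of punctuality. If the punctual constants sum to at most $w$, the decidable case is complete for the fast-growing class $\mathbf F_{\omega^{2^w-1}}$. Hardness holds for the single formula $\Box(a\to\Diamond_{=w}b)$.

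## 1. Introduction

### Setting

A *timed word* is a nonempty sequence $(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$. Each $\sigma_i$ is a set of propositions, and $0=\tau_1\le\tau_2\le\cdots$ are reals, unbounded if the word is infinite.

Formulas are built from propositions, $\top$ and $\bot$ using $\neg$, $\wedge$, $\mathsf U_I$ and $\mathsf S_I$. Here $I$ is an interval with endpoints in $\mathbb N\cup\{\infty\}$, omitted if it is $[0,\infty)$. The formula $\varphi\,\mathsf U_I\,\psi$ holds at position $i$ if some $j>i$ with $\tau_j-\tau_i\in I$ satisfies $\psi$, and $\varphi$ holds strictly between $i$ and $j$. The modality $\mathsf S_I$ is its mirror image. A word satisfies a formula if its first position does. Constants are in binary, and repeated subformulas count once towards the size. We write

$$\Diamond_c\varphi=\top\,\mathsf U_{[c,c]}\,\varphi,\qquad \overleftarrow\Diamond_c\varphi=\top\,\mathsf S_{[c,c]}\,\varphi,\qquad \Box\varphi=\varphi\wedge\neg(\top\,\mathsf U\,\neg\varphi).$$

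This setting covers that of Ouaknine and Worrell [15]. Their next operator is $\bot\,\mathsf U_I\,\varphi$. Their non-strict until is $\varphi\wedge(\varphi\,\mathsf U_I\,\psi)$, with an extra disjunct $\psi$ if $0\in I$. To allow $\tau_1>0$, prepend a dummy event at time 0, start at the second position, and forbid the dummy as a witness for $\mathsf S$.

We study the **intersection problem**: *given a timed automaton $A$ and a formula $\varphi$, does $A$ accept a word satisfying $\varphi$?* Automata are as in [1], with Büchi acceptance on infinite words. Satisfiability is the case where $A$ accepts everything. Model checking a specification $\psi$ is the complement of the case $\varphi=\neg\psi$.

A modality is *punctual* if its interval is $[c,c]$ with $c\ge1$. MITL is the fragment without punctual modalities. (The interval $[0,0]$ is harmless; see Section 3.)

### Best previously known results

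**Finite words.** The problem is decidable for future formulas [15] and undecidable with unrestricted past [4]. Madnani, Krishna and Pandya [13] proved decidability when *all* punctual modalities point in the same direction. A later extension to one-variable TPTL [12] has richer modalities and an analogous one-direction restriction.

**Complexity.** Future MTL over finite words is $\mathbf F_{\omega^\omega}$-complete, by [15] together with [7, 19]; see [18]. The reduction in [15] uses one punctual subformula for each letter of a channel alphabet. For the related embedding problems over $k+2$ letters, Karandikar and Schmitz [11] give the bounds $\mathbf F_{\omega^k}$ and $\mathbf F_{\omega^{k+1}+1}$.

**Infinite words.** Future MTL is undecidable [16]. Model checking is decidable for MITL [2, 3], Safety MTL [15], coFlat-MTL [5], and negations of the "existentially punctual" formulas of [10]. In each of these fragments, a counterexample needs its punctual subformulas at only finitely many positions. Satisfiability of Safety MTL, without a Büchi automaton, is also decidable [17]; that result is independent of ours.

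### New results

An occurrence of a subformula is *positive* if it lies under an even number of negations, and *negative* otherwise.

- A **demand** is a positive occurrence of a punctual modality.
- A formula is **one-directional** if its demands are all future or all past. Negative punctual occurrences are unrestricted.
- A demand is **transient** unless it lies in the right argument of a negative occurrence of some $\varphi\,\mathsf U_I\,\psi$ with $I$ unbounded and $\varphi\ne\bot$. Informally, it is not under an unbounded "always".
- The **weight** of a formula is the sum of the constants $c$ over its distinct punctual subformulas.

**Theorem 1.** For formulas without demands, the intersection problem is EXPSPACE-complete, over both finite and infinite words. For each fixed such formula it is in PSPACE.

**Theorem 2.** Over finite words, the intersection problem is decidable for one-directional formulas.

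1. For each $w\ge1$, its restriction to weight at most $w$ is $\mathbf F_{\omega^{2^w-1}}$-complete. Hardness holds for the fixed formula $\Box(a\to\Diamond_wb)$.
2. With no bound on the weight it is $\mathbf F_{\omega^\omega}$-complete.

Both lower bounds also hold for satisfiability of future formulas with a single punctual subformula.

**Theorem 3.** Over infinite words, the intersection problem is decidable, and $\mathbf F_{\omega^\omega}$-complete, for one-directional formulas whose demands are all transient.

The restrictions on demands cannot be dropped. The following is an adaptation of known undecidability results.

**Proposition 4.** The intersection problem is undecidable over finite words for $\Box(a\to\Diamond_1b)\wedge\Box(b\to\overleftarrow\Diamond_1a)$. Over infinite words it is undecidable for each conjunct alone.

Together these give the following classification.

| Demands allowed | Finite words | Infinite words |
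|---|---|---|
| none | EXPSPACE-complete | EXPSPACE-complete |
| one direction | $\mathbf F_{\omega^{2^w-1}}$-complete at weight $w$ | undecidable; decidable if transient |
| both directions | undecidable | undecidable |

By Theorem 1, one can model check in EXPSPACE every specification whose punctual modalities occur positively. An example is the liveness property

$$\Box\bigl(\mathit{req}\to\top\,\mathsf U\,(\mathit{start}\wedge\Diamond_1\mathit{stop})\bigr),$$

which lies in none of the infinite-word fragments above.

The negation of a Safety MTL or coFlat-MTL formula has only transient future demands. So Theorem 3 contains the decidability results for those logics and for MITL.

Theorem 2 refines "non-primitive recursive" into an exact hierarchy: weights $1,2,3,\dots$ give $\mathbf F_\omega,\mathbf F_{\omega^3},\mathbf F_{\omega^7},\dots$.

## 2. Results we use

The fast-growing functions are $F_0(n)=n+1$, $F_{\alpha+1}(n)=F_\alpha^{n+1}(n)$ and $F_\lambda(n)=F_{\lambda(n)}(n)$. Here $(\gamma+\omega^{k+1})(n)=\gamma+\omega^k(n+1)$ and $\omega^\omega(n)=\omega^{n+1}$. The class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(g(n))$, with $g$ from a level below $\alpha$ of the extended Grzegorczyk hierarchy [18]. All our reductions are elementary.

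**Fact A** ([2, 3]; see [9] for the present semantics). Every MITL formula, with past, has an equivalent timed automaton, over finite or infinite words. The number of clocks and the bit length of a location are at most exponential, and the automaton can be explored in exponential space. MITL satisfiability is EXPSPACE-hard.

Let $Q$ be a finite set and $\Gamma$ an alphabet of $p\ge1$ letters. Order $Q\times(\Gamma^*)^m$ by equality on $Q$ and the subword order on the other components. A sequence is *bad* if no entry is below or equal to a later one. Let $F_{h,\alpha}$ be defined like $F_\alpha$, but starting from $h(n)=n(n+1)$.

**Fact B** ([19, Section 5 and appendix]). Consider a bad sequence whose $i$-th entry contains only words of length at most $i$. Put $N=2\max(p,m,|Q|)$. The length of the sequence is at most

$$F^{|Q|}_{h,\,\omega^{p-1}m}(N)\le F_{h,\omega^p}(N)\le F_{h,\omega^\omega}(N).$$

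For $\alpha\in\{\omega^p,\omega^\omega\}$ and elementary $e$, nondeterministic time elementary in $F_{h,\alpha}(e(n))$ is contained in $\mathbf F_\alpha$ [18, Sections 3–5].

**Fact C** ([18, Section 2.3.2]). For $\alpha\ge3$, halting is $\mathbf F_\alpha$-hard for deterministic counter machines $M$ whose sum of counters stays at most $F_\alpha(|M|)$.

We also use clock regions [1]. We always assume that every clock is reset at position 1, and that some clock $x_0$ is reset at every position.

Finally, we recall a standard encoding.

**Lemma 5.** Over finite words, the language of a timed automaton is the projection of the language of a future MITL formula of polynomial size.

*Proof.* Use one proposition per edge. State that the edges form an accepting path matching the letters, and that the first guard holds at time 0. For each atomic guard $g$ of the form $x\bowtie c$, with ${\bowtie}\in\{<,\le,\ge,>\}$, add

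$$\Box\bigl(\mathit{reset}_x\to\neg(\neg\mathit{reset}_x\ \mathsf U_J\ \mathit{uses}_g)\bigr).$$

Here $J$ is the interval of values violating $g$, and $\mathit{reset}_x$ and $\mathit{uses}_g$ are the disjunctions of the edges that reset $x$ and that use $g$. ∎

## 3. A normal form

The formula $\mathit{same}=(\bot\,\mathsf S\,\top)\wedge\neg(\bot\,\mathsf S_{(0,\infty)}\top)$ says that the previous event has the current timestamp. For $c\ge1$,

$$\varphi\,\mathsf U_{[0,0]}\psi\ \equiv\ (\varphi\wedge\mathit{same})\,\mathsf U_{[0,1]}(\psi\wedge\mathit{same}),$$

$$\varphi\,\mathsf U_{[c,c]}\psi\ \equiv\ \neg(\top\,\mathsf U_{[0,c)}\neg\varphi)\ \wedge\ \Diamond_c\Bigl(\neg\mathit{same}\wedge\bigl(\psi\vee(\varphi\wedge(\varphi\,\mathsf U_{[0,0]}\psi))\bigr)\Bigr).$$

The mirror identities hold for $\mathsf S$. These rewritings preserve the directions and transience of demands, do not increase the weight, and increase the size linearly. So from now on, the only punctual modalities are $\Diamond_c$ and $\overleftarrow\Diamond_c$.

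Let $a,b,d,e$ denote propositions. An *exclusion* is a formula $\Box\neg(a\wedge\Diamond_cb)$. An *obligation* is a formula $\Box(d\to\Diamond_ce)$ or $\Box(d\to\overleftarrow\Diamond_ce)$, and $d$ is its *trigger*.

**Lemma 6.** From $A$ and $\varphi$ one can construct an automaton $B$, a set $X$ of exclusions and a set $D$ of obligations with the following properties.

1. $A$ accepts a model of $\varphi$ if and only if $B$ accepts a model of $X\cup D$.
2. Every obligation has the direction of some demand of $\varphi$.
3. If all demands are transient, the model of $X\cup D$ can be chosen with triggers at only finitely many positions.

Here $B$ is the product of $A$ with the automaton of an MITL formula of polynomial size.

*Proof.* For each punctual subformula $\pi$, and each sign $s\in\{+,-\}$ with which it occurs, take a fresh proposition $r^s_\pi$. For a subformula $\psi$ occurring with sign $s$, define an MITL formula $\psi^s$ by $\pi^s=r_\pi^s$ and $(\neg\psi)^s=\neg(\psi^{-s})$. The translation fixes atoms and commutes with the other connectives.

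For $\pi=O\theta$, with $O\in\{\Diamond_c,\overleftarrow\Diamond_c\}$, impose the following constraints, according to the signs with which $\pi$ occurs:

$$\Box(r^+_\pi\to O\theta^+),\qquad\qquad\Box(O\theta^-\to r^-_\pi).\tag{1}$$

By induction, in a word satisfying (1) we have at every position

$$\psi^+\Rightarrow\psi\quad\text{and}\quad\psi\Rightarrow\psi^-.\tag{2}$$

So a model of $\varphi^+$ and (1) is a model of $\varphi$. Conversely, a model of $\varphi$ satisfies $\varphi^+$ and (1) once each $r^s_\pi$ is given the truth value of $\pi$.

The second constraint in (1) is equivalent to $\Box\neg(\neg r_\pi^-\wedge\Diamond_c\theta^-)$ if $O=\Diamond_c$. It is equivalent to $\Box\neg(\theta^-\wedge\Diamond_c\neg r_\pi^-)$ if $O=\overleftarrow\Diamond_c$. Name the MITL operands by fresh propositions, and put their definitions and $\varphi^+$ into the automaton using Fact A. This proves parts 1 and 2.

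For part 3, fix an infinite model of $\varphi$ and an integer $N$. Define the new propositions from the innermost subformulas outwards:

- $r^-_\pi$ holds exactly where $O\theta^-$ does;
- $r^+_\pi$ holds exactly at the positions $i\le N$ where $O\theta^+$ does.

Then (1) holds, and hence so does (2). We claim that, for each $\psi$, $s$ and $i$, the formulas $\psi^s$ and $\psi$ agree at $i$ for all large $N$. The case $\psi=\varphi$, $i=1$ proves part 3.

We use induction on $\psi$. Since time diverges, the value of $\psi$ at $i$ depends on only finitely many values of its arguments, unless $\psi=\chi\,\mathsf U_I\,\theta$ with $I$ unbounded and $\chi\ne\bot$. For such $\psi$, (2) leaves two cases.

*The sign is $+$ and $\psi$ is true at $i$.* A witness involves finitely many values of $\chi$ and $\theta$, so the induction hypothesis applies.

*The sign is $-$ and $\psi$ is false at $i$.* By transience, this occurrence of $\theta$ contains no demand, so $\theta^-$ and $\theta$ agree everywhere. If $\chi$ holds at all positions after $i$, then $\theta$ fails at all later positions whose distance from $i$ is in $I$, so $\psi^-$ is false. Otherwise, let $k>i$ be the first position where $\chi$ fails. For large $N$, the formulas $\chi^-$ and $\chi$ agree on $i+1,\dots,k$, and again $\psi^-$ is false. ∎

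## 4. Eliminating exclusions

A timed automaton cannot in general check an exclusion. We show that it suffices to check the coincidences that the automaton's own clocks can force. All other coincidences can be removed by changing timestamps.

Write each $\xi\in X$ as $\Box\neg(a_\xi\wedge\Diamond_{c_\xi}b_\xi)$. A *violation* is a pair of positions $(i,j)$ with $a_\xi\in\sigma_i$, $b_\xi\in\sigma_j$ and $\tau_j-\tau_i=c_\xi$ for some $\xi$. Let $C\ge1$ bound the constants of $B$ and $X$.

**Lemma 7.** There is an automaton $B'$ with the same clocks as $B$, and $O(\log C+|X|\max_\xi c_\xi)$ extra control bits per clock, such that the following hold for finite and infinite words.

(a) $B'$ accepts every word that is accepted by $B$ and has no violation.

(b) Let $T\in\mathbb R$. Suppose $B'$ accepts $\rho$, and no violation $(i,j)$ of $\rho$ has $\tau_i\le T$. Then $B$ accepts a word $\rho'$ with the same letters and no violation. Integer distances in $\rho$ between positions with timestamps at most $T$ are unchanged in $\rho'$.

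*Proof.* Call a clock *exact* when its value is in $\{0,1,\dots,C\}$.

**Construction.** The automaton $B'$ simulates $B$. For each clock $x$ it stores a number $n_x\le C$ and a set $H_x$ of pairs $(\xi,t)$ with $t\in\{0,\dots,c_\xi\}$. Initially $n_x=0$ and $H_x=\emptyset$. A pair $(\xi,t)\in H_x$ records that $b_\xi$ is forbidden at the moment when $x$ reaches $n_x+t$.

On reading a letter $\sigma$, the automaton uses guards to determine the exact clocks $x$ and their values $v_x$. It forms

$$H=\{(\xi,\,n_x+t-v_x): x\text{ exact},\ (\xi,t)\in H_x,\ n_x+t\ge v_x\}\ \cup\ \{(\xi,c_\xi):a_\xi\in\sigma\}.$$

It blocks if $(\xi,0)\in H$ and $b_\xi\in\sigma$ for some $\xi$. Otherwise, for each clock $x$ that is exact or is being reset, it sets $H_x:=H$ and sets $n_x$ to the new value of $x$.

By induction, if $(\xi,t)\in H$ at time $\tau$, then $a_\xi$ occurred at time $\tau+t-c_\xi$. So $B'$ blocks only at a violation. This proves (a).

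**Classes.** For (b), fix an accepting run of $B'$ on $\rho$. Call positions $i<j$ *linked* if some clock is exact just after $i$, is not reset strictly between $i$ and $j$, and is exact when $j$ is read. The *classes* are the connected components of this relation. All timestamps in a class have the same fractional part.

Suppose $i'$ and $j'$ are linked, and $i'\le i<j\le j'$ all have the same fractional part. Then the same clock links $i$ and $j$. Since a class is connected, any cut with members of the class on both sides is crossed by one of its links. Hence:

- **(L1)** A class contains every position that lies between two of its members and has its fractional part.
- **(L2)** Successive members of a class are linked.

Let $i<j$ be successive members of a class, linked by $x$. The set $H$ formed at $i$ is stored in $H_x$. It is not overwritten before $j$, since an intermediate position at which $x$ is exact would belong to the class. So its unexpired pairs enter the set $H$ formed at $j$. By induction along the class, $B'$ would block at any violation with both positions in one class. Thus there is no such violation.

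**Groups.** Merge two classes if they have the same fractional part and each contains a position with timestamp at most $T$. Call the resulting sets, including the unmerged classes, *groups*.

No violation $(i,j)$ lies inside a group. Otherwise $i$ and $j$ would lie in different classes that were merged. By hypothesis $\tau_i>T$, so the class of $j$ contains a position before $i$. By (L1) it then contains $i$, a contradiction.

**Retiming.** Order the groups by fractional part. Break ties arbitrarily, but put the group of position 1 first. This countable linear order has a strictly increasing map $f$ into $[0,1)$ that sends the first group to 0. Define $\rho'$ by

$$\tau'_i=\lfloor\tau_i\rfloor+f(\text{the group of }i).$$

Distances change as follows.

- A distance within a group is unchanged.
- A non-integer distance stays between the same two consecutive integers.
- An integer distance $n$ between different groups becomes a non-integer in $(n-1,n+1)$.

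The value of a clock is the distance from its last reset. If it is an integer at most $C$, the two positions are linked, so the value is unchanged. If it is a larger integer, it remains above $C$. If it is not an integer, it keeps its unit interval. So all guards keep their truth values.

Applied to $x_0$, this also shows that $\tau'$ is nondecreasing. Integer parts are unchanged, so divergence is preserved. Thus $B$ accepts $\rho'$.

A violation of $\rho'$ has integer distance, so it lies within a group. It is then also a violation of $\rho$, which we have excluded. Finally, two positions with timestamps at most $T$ at integer distance lie in one group, so their distance is unchanged. ∎

**Proof of Theorem 1.** Without demands, Lemma 6 gives $D=\emptyset$. By Lemma 7 with $T=-1$, the instance is positive if and only if $B'$ accepts some word. This is decided on the region graph [1], in space polynomial in the number of clocks and the bit lengths of locations and constants. By Fact A this space is exponential, and it is polynomial in $|A|$ when $\varphi$ is fixed. Hardness is inherited from MITL. ∎

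## 5. The upper bounds in Theorem 2

We may assume that there are no past demands. Otherwise, absorb $A$ into the formula by Lemma 5 and reverse time: exchange $\mathsf U$ and $\mathsf S$, and evaluate at the last position.

Every subformula $\overleftarrow\Diamond_c\theta$ now occurs only negatively. Replace it by a fresh proposition $r$, and add the conjunct $\Box\neg(\theta\wedge\Diamond_c\neg r)$. As in Lemma 6, this preserves the answer. It preserves the polarities inside $\theta$ and does not increase the weight. Repeating this step leaves only punctual subformulas $\Diamond_{c_l}\theta_l$, with $\sum_lc_l\le w$.

From the inside out, replace each $\Diamond_{c_l}\theta_l$ by a fresh proposition $a_l$, and define a fresh proposition $b_l$ by

$$\Box\bigl(b_l\leftrightarrow(\neg\mathit{same}\wedge(\theta_l\vee\top\,\mathsf U_{[0,0]}\theta_l))\bigr).$$

By Fact A we obtain an automaton $B$ of elementary size, with $m$ clocks, say. Let $C$ bound all constants. We must decide whether $B$ accepts a word satisfying

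$$\bigwedge_l\Box(a_l\leftrightarrow\Diamond_{c_l}b_l).\tag{3}$$

In accepted words, $b_l$ holds only at the first event of a timestamp.

Let $\rho$ be a shortest such word, and fix an accepting run. We bound the length of $\rho$. As in [15], we order information by fractional parts. The sharp bound comes from recording only $w$ bits per fractional part, and omitting the all-zero records.

**Signatures.** Fix a position $i$.

- The *phase at $i$* of a real $t$ is the $f\in(0,1]$ with $t\equiv\tau_i+f\pmod1$.
- The *column* of a phase $f$ is a bit vector indexed by the pairs $(l,d)$ with $0\le d<c_l$. Its $(l,d)$ bit says whether $b_l$ occurs at time $\tau_i+f+d$.
- A phase is *old* if it is the phase of one of $\tau_1,\dots,\tau_i$.
- An old phase is *pinned by $x$* if it is the phase of the last reset of the clock $x$ at or before position $i$.
- An old phase is *listed* if it is pinned or has a nonzero column.

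Phase 1 is pinned by $x_0$. The signature of $i$ consists of a skeleton and $m$ words. The skeleton records:

- the location after position $i$;
- $\min(\lfloor v\rfloor,C+1)$ for each clock value $v$ after position $i$;
- the increasing list of pinned phases, each replaced by its column and the set of clocks pinning it.

The $k$-th word lists, in order, the columns of the unpinned listed phases between the $(k-1)$-st and $k$-th pinned phases. The first word starts from 0, and surplus words are empty.

These words have length at most $i$. Their letters are nonzero columns, so the alphabet has at most $p=2^w-1$ letters. The number of skeletons is elementary in the input size.

**Lemma 8.** The sequence of signatures of $\rho$ is bad.

*Proof.* Suppose the signature of $i$ is below or equal to that of some $j>i$. Then there is an increasing injection $\iota$ from the listed phases at $i$ to those at $j$ that preserves columns and pinning clocks. In particular, $\iota(1)=1$.

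Choose an increasing bijection $g:\mathbb R\to\mathbb R$ with $g(t+1)=g(t)+1$ such that:

- $g(\tau_j+\iota(f))=\tau_i+f$ for each phase $f$ listed at $i$;
- every timestamp of $\rho$ whose phase at $j$ is outside the range of $\iota$ is sent to a time whose phase at $i$ is not old.

This is possible because only finitely many phases are involved. Note that $g(\tau_j)=\tau_i$. Let $\rho'$ consist of the first $i$ events of $\rho$, followed by the events after position $j$ with $g$ applied to their timestamps.

The automaton accepts $\rho'$ along the corresponding edges. Indeed, $g$ preserves all comparisons of distances with integers. Also, for each clock, either its values after $i$ and after $j$ both exceed $C$, or $g$ maps its last reset time at $j$ to its last reset time at $i$.

Condition (3) holds at the retimed positions, because $g(t+c_l)=g(t)+c_l$. Now take $k\le i$ and put $t=\tau_k+c_l$. We show that $b_l$ occurs at time $t$ in $\rho'$ if and only if it does in $\rho$.

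Suppose $t\le\tau_i$. Since $b_l$ marks only the first event of a timestamp in $\rho$, in both words any such occurrence is among the first $i$ events. So the two words agree.

Otherwise $t=\tau_i+f+d$, with $f$ old and $0\le d<c_l$.

- If $f$ is listed, then $b_l$ occurs at $t$ in $\rho'$ exactly when it occurs at $\tau_j+\iota(f)+d$ in $\rho$. The two columns are equal, which gives the claim.
- If $f$ is not listed, its column is zero, so $\rho$ has no $b_l$ at time $t$. By the choice of $g$, the word $\rho'$ has no event at time $t$.

So $\rho'$ is a shorter accepted word satisfying (3), a contradiction. ∎

Fact B now bounds the length of $\rho$. Guess its letters, its edges, and the comparisons of all its distances with $0,\dots,C$. Check acceptance and (3), and check that the resulting difference constraints have a solution. By Fact B, the problem is in $\mathbf F_{\omega^{2^w-1}}$ for fixed $w$. In general $p$ is elementary in the input size, so the problem is in $\mathbf F_{\omega^\omega}$.

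## 6. The lower bounds in Theorem 2

Put $p=2^w-1$. We first show that one punctual subformula can maintain an unreliable word over $p$ letters. We then show that this suffices for $\mathbf F_{\omega^p}$-hardness.

### 6.1 Simulating a transducer

Consider words over the *data letters* $0,\dots,p-1$ and a finite set of other symbols, called *markers*. Write $z\preceq z'$ if $z'$ is obtained from $z$ by inserting data letters and replacing data letters by larger data letters.

**Lemma 9.** Given $w$, a relation $R$ defined by a finite transducer, words $z_{\rm in},z_{\rm fin}$ and a number $K$, one can construct in elementary time a timed automaton $A$ with the following properties.

(a) If $R$-steps lead from $z_{\rm in}$ to $z_{\rm fin}$ through words with at most $K$ markers, then $A$ accepts a model of $\Box(a\to\Diamond_wb)\wedge\Box(b\to\overleftarrow\Diamond_wa)$.

(b) If $A$ accepts a model of the first conjunct, then steps of $R$ and $\preceq$ lead from $z_{\rm in}$ to $z_{\rm fin}$. If it accepts a model of both conjuncts, then $R$-steps suffice.

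*Proof.* **Tapes.** Identify the data letter $j$ with the set of positions of the 1-bits of $j+1$. Data letters are then the nonempty subsets of $\{0,\dots,w-1\}$, and enlarging a set increases the letter.

A *tape* assigns to each *cell* $f\in(0,1)$ a set $S(f)\subseteq\{0,\dots,w-1\}$ and possibly a marker. A cell shows its marker if it has one. Otherwise it shows the letter $S(f)$, or is blank if $S(f)=\emptyset$. Only finitely many cells are non-blank, and they spell a word. Enlarging the sets moves this word up in $\preceq$.

Assume each transition of the transducer reads at most one symbol and writes at most one. A *pass* starts in the initial state with a head at $h=0$. It consists of moves followed by a return.

- A *move* picks $h'\in(h,1)$ and checks that $(h,h')$ is blank. It executes a transition that reads what $h'$ shows and overwrites that cell with the output, a blank standing for the empty word. The head goes to $h'$.
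- A *return* checks that $(h,1)$ is blank and the state is final.

By density, every $R$-step can be carried out by a pass.

Suppose the sets may be enlarged between these operations. Enlargements to the right of the head affect the word that is read, and the others affect the word that was written. So a pass then performs a $\preceq$-step, an $R$-step and another $\preceq$-step.

We use a first pass that rewrites the empty word to $z_{\rm in}$, then any number of passes for $R$, and a last pass that rewrites $z_{\rm fin}$ to the empty word.

**The automaton.** Timestamps are required to increase strictly. Each move or return takes one *round* $[rw,(r+1)w)$. In the *input tape* of round $r$, we have $d\in S(f)$ when $b$ occurs at time $rw+d+f$. The *output tape* is defined likewise from $a$. Neither proposition may occur at an integer time.

A clock can *hold* a fractional part $f$. It is reset at an event with that fractional part. Until the clock is released, every guard requires it to be at most 1, and it is reset exactly when it equals 1. This forces an event with fractional part $f$ in every time unit, and the automaton recognises these events.

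One clock holds 0, which lets the control count time units modulo $w$. Two clocks hold $h$ and $h'$. A pool of $2K$ clocks holds the marked cells, whose markers are stored in the control.

For a move, the automaton guesses a transition at the start of the round and chooses $h'$ during the first time unit. In each of the $w$ time units it checks that:

- outside $(h,h']$, every event satisfies $a\leftrightarrow b$;
- inside $(h,h')$, there is no $a$, no $b$ and no marked cell;
- at $h'$, the values of $b$ and $a$ are the appropriate bits of the sets read and written.

At the first visit to $h'$, it also checks the marker, or its absence, against the transition, and releases or assigns a marker clock as needed. The $b$-bits are ignored when a marker is read, and the $a$-bits are zero when one is written. A return is handled in the same way, with $(h,1)$ required to be blank. The automaton accepts at the end of the last pass.

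Markers pass unchanged from one round to the next. The formula $\Box(a\to\Diamond_wb)$ says that each output set is contained in the corresponding input set of the next round. The formula $\Box(b\to\overleftarrow\Diamond_wa)$ gives the opposite inclusion. This proves (b).

For (a), encode the error-free sequence of passes. Its first input tape and last output tape are blank, and at most $2K$ cells are marked at any time. ∎

### 6.2 A robust way to compute large numbers

We follow the scheme of Chambart and Schnoebelen [7]: compute a large budget, use it, and undo the computation to certify that no error occurred. Our encoding must also withstand increases of letters, and it has no spare data letter. We combine the classical wreath-product order on words with norm-bounded descent in the style of [6].

Order the words over $\{0,\dots,k\}$ by induction on $k$. Write $u=u_0\,k\,u_1\,k\cdots k\,u_r$, where the *segments* $u_i$ use only letters below $k$. Compare the tuples $(r,u_0,\dots,u_r)$ lexicographically. For $k=0$ this compares lengths. Each of these well-orders extends the previous one. We use the order $<$ for $k=p$.

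- **(O1)** Inserting or increasing a letter makes a word greater.
- **(O2)** If $j\ge1$ and $z$ uses only letters below $j$, then $x\,j\,z\,y\,0^n<x\,0\,j\,y$.

Both follow by induction on $k$. In (O1), either the number of $k$'s grows, or exactly one segment changes and it grows. In (O2), the two words have equally many $k$'s. If $k=j$, the first segment that differs has lost its final 0. If $k>j$, the first segments that differ again have the form in (O2).

For $N\ge|u|$, let $V(u,N)$ be $N$ plus the greatest $\ell$ for which there is a chain

$$u=v_0>v_1>\dots>v_\ell\qquad\text{with }|v_i|\le N+i.$$

This is finite by König's lemma. The function $V$ is strictly increasing in $N$, since chains remain admissible. It is strictly increasing in $u$, since a greater word can be put in front of a chain.

Put $W(u,c)=V(u,|u|+c)$. Then $W(\varepsilon,c)=c$, and:

- **(W1)** $W(u,c)$ strictly increases if we increase $c$, insert a letter in $u$, or increase a letter of $u$.
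- **(W2)** If $v<u$ and $|v|+c'\le|u|+c+1$, then $W(v,c')\le W(u,c)$.

**Lemma 10.** For $u\ne\varepsilon$, exactly one of the following rules applies, according to the longest nondecreasing suffix of $u$. Here $j\ge1$. The rule decreases the word and preserves $W$.

| | Longest nondecreasing suffix | Rule |
|---|---|---|
| (R1) | $0^s$, $s\ge1$ | $(x\,0,\ c)\mapsto(x,\ c+2)$ |
| (R2) | $j\,y$ | $(x\,j\,y,\ c)\mapsto(x\,(j-1)^{c+2}\,y,\ 0)$ |
| (R3) | $0^s\,j\,y$, $s\ge1$ | $(x\,0\,j\,y,\ c)\mapsto(x\,j\,(j-1)^{c+2}\,y,\ 0)$ |

*Proof.* Let $N=|u|+c$. Each rule increases this sum by one. By the definition and monotonicity of $V$, we have $V(u,N)=V(v,N+1)$, where $v$ is the greatest word below $u$ of length at most $N+1$. We show that the rule produces this $v$, by induction on the largest letter $k$ of $u$.

The case $k=0$ is clear. Let $k\ge1$. By (O1), $(k-1)^\ell$ is the greatest word of length at most $\ell$ over the letters below $k$.

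If $u=k^r$, every smaller word has fewer $k$'s. Hence $v=(k-1)^{c+2}k^{r-1}$, as in (R2).

Otherwise write $u=x'u'k^r$, where $u'$ is the last nonempty segment. To obtain $v$, we keep $x'$ and replace $u'$ by the greatest smaller word of length at most $|u'|+c+1$. If $r>0$, any unused length is spent on letters $k-1$ in the next segment. By induction, the replacement for $u'$ is given by the rules.

If (R2) or (R3) applies to $u'$, no length is left over, and the same rule applies to $u$. If (R1) applies to $u'$, then $c+2$ is left over. This gives (R1) for $u$ when $r=0$, and (R3) with $j=k$ when $r>0$. ∎

For $\beta=\omega^{p-1}e_p+\dots+\omega e_2+e_1<\omega^p$, let $y_\beta=1^{e_1}2^{e_2}\cdots p^{e_p}$.

**Lemma 11.** For all words $x$ and all $n\in\mathbb N$, we have $W(x\,0\,y_\beta,\,2n)\ge W(x\,y_\beta,\,2F_\beta(n))$.

*Proof.* We use induction on $\beta$. By (R1), $W(u\,0^n,0)=W(u,2n)$. The case $\beta=0$ is also (R1).

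If $\beta=\gamma+1$, then $y_\beta=1\,y_\gamma$. By (O2), (W2) and $n+1$ uses of the induction hypothesis,

$$W(x01y_\gamma,2n)\ge W(x10^{n+1}y_\gamma0^n,0)=W(x10^{n+1}y_\gamma,2n)\ge W(x1y_\gamma,2F_\gamma^{n+1}(n)).$$

Otherwise $\beta=\gamma+\omega^{j-1}$ in Cantor normal form, with $j\ge2$. Then $y_\beta=j\,y_\gamma$ and $y_{\beta(n)}=(j-1)^{n+1}y_\gamma$. In the same way,

$$W(x0jy_\gamma,2n)\ge W(xj0y_{\beta(n)}0^n,0)=W(xj0y_{\beta(n)},2n)\ge W(xjy_{\beta(n)},2F_\beta(n)).$$

Deleting the factor $(j-1)^{n+1}$ and applying (W1) finishes the proof. ∎

### 6.3 The reduction

Let $M$ be a deterministic machine with $k$ counters whose sum stays at most $F_\beta(n)$, where $\beta<\omega^p$. We let $M$ empty its counters before it halts.

The markers are the letter $p$, the states of $M$, and the symbols $\#,\ \mathsf{fw},\ \mathsf{bw},\ \triangleright_0,\dots,\triangleright_{p-1}$. The *well-formed* words and their *values* are listed below. Here $\delta\in\{\mathsf{fw},\mathsf{bw}\}$, $q$ is a state, and $u,x,y\in\{0,\dots,p\}^*$.

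| Word | Value |
|---|---|
| $\delta\ u\ \#\ 0^c$ | $W(u,c)$ |
| $\delta\ x\triangleright_jy\ \#\ 0^c$ | $W(x\,j^c\,y,\,0)$ |
| $q\ 0^{n_1}\#\cdots\#\,0^{n_k}\#\,0^c$ | $n_1+\dots+n_k+c$ |

The relation $R$ relates only well-formed words, and has the following steps.

1. *Forward steps*, on words starting with $\mathsf{fw}$. Rule (R1) is applied directly. Rules (R2) and (R3) are applied with $\triangleright_{j-1}$ in place of the block $(j-1)^{c+2}$, and with the counter set to $c+2$. When $\triangleright_j$ is present and $c>0$, a step decrements $c$ and inserts $j$ just before $\triangleright_j$. When $c=0$, a step deletes $\triangleright_j$.
2. *Backward steps*, on words starting with $\mathsf{bw}$. These are the inverses of the forward steps.
3. *Steps of $M$.* An increment takes one unit from $c$, and a decrement returns one unit to $c$.
4. *Switches.* The word $\mathsf{fw}\,\#\,0^c$ goes to the initial configuration of $M$ with the same $c$. The halting configuration goes to $\mathsf{bw}\,\#\,0^c$.

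Each step makes a few local edits under regular conditions. So $R$ has a transducer of size polynomial in $p$ and $|M|$.

Every $R$-step preserves the value, by Lemma 10 and the table. If $z\preceq z'$ are distinct well-formed words, then $z'$ has strictly greater value, by (W1). Put

$$z_{\rm in}=\mathsf{fw}\ 0y_\beta\ \#\ 0^{2n},\qquad z_{\rm fin}=\mathsf{bw}\ 0y_\beta\ \#\ 0^{2n}.$$

Suppose $M$ halts. Since $<$ is a well-order, forward steps lead from $z_{\rm in}$ to $\mathsf{fw}\,\#\,0^c$, where $c=W(0y_\beta,2n)$. By Lemma 11 and (W1), $c\ge2F_\beta(n)$. This budget suffices to simulate $M$, and backward steps then lead to $z_{\rm fin}$. Descending in $<$ never increases the number of letters $p$. So all these words have at most $K=|y_\beta|+k+3$ markers.

Conversely, suppose that steps of $R$ and $\preceq$ lead from $z_{\rm in}$ to $z_{\rm fin}$. Merge consecutive $\preceq$-steps, so that all words in the derivation are well-formed. The two ends have equal value, so every $\preceq$-step is trivial. The derivation therefore contains an exact halting computation of $M$.

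By Lemma 9, $M$ halts if and only if the resulting automaton accepts a model of $\Box(a\to\Diamond_wb)$.

Now apply Fact C with $n=|M|$.

- For fixed $w$, take $\beta=\omega^{p-1}(n+1)$, so that $F_\beta(n)=F_{\omega^p}(n)$.
- For unbounded weight, choose $w$ with $2^w-1\ge n+1$ and take $\beta=\omega^n(n+1)$, so that $F_\beta(n)=F_{\omega^\omega}(n)$.

Lemma 5 transfers both lower bounds to satisfiability without adding a punctual subformula. This completes the proof of Theorem 2. ∎

## 7. Infinite words: proof of Theorem 3

Take $B,X,D$ from Lemma 6 and $B'$ from Lemma 7, with $C$ also bounding the constants of $D$. Call a finite word with last timestamp $t$ *good* if:

1. it satisfies $X\cup D$;
2. all its triggers occur by time $t-2C-1$;
3. some run of $B'$ on it ends in a state from which $B'$ accepts a time-divergent continuation without triggers.

We claim that the instance is positive if and only if a good word exists.

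If the instance is positive, Lemma 6 gives a model of $X\cup D$ that is accepted by $B$ and has finitely many triggers. By Lemma 7(a), $B'$ accepts it. Every sufficiently long prefix is then good.

Conversely, extend a good word as in condition 3 to an infinite word $\rho$ accepted by $B'$. Put $T=t-C-1$. A violation starting by time $T$ would end before time $t$, which condition 1 excludes. So Lemma 7(b) gives a word $\rho'$ that is accepted by $B$ and satisfies $X$.

In $\rho$, all triggers and their witnesses occur by time $T$. Their distances are therefore preserved, and $\rho'$ satisfies $D$ as well. By Lemma 6 the instance is positive.

Whether a state is as in condition 3 depends only on its location and clock region, and can be decided on the region graph [1]. So conditions 2 and 3 are recognised by a timed automaton computable in elementary time. It stores the region in its control and uses one more clock for the last trigger. The conjunction of $X\cup D$ is one-directional. By Theorem 2, the existence of a good word is decidable in $\mathbf F_{\omega^\omega}$.

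For hardness, take a finite-word instance with formula $\Box\chi$, where $\chi=(a\to\Diamond_wb)$. Let the automaton continue after acceptance with infinitely many events labelled only by a fresh proposition $\mathit{end}$. Use the formula $\chi\wedge(\chi\,\mathsf U\,\mathit{end})$. Its demands are transient, and the answer is unchanged. ∎

## 8. Sharpness: proof of Proposition 4

Take $w=1$, so that 0 is the only data letter. Encode the configurations of a counter machine as $q\,0^{n_1}\#\cdots\#\,0^{n_k}$, and let $R$ be its step relation.

With both conjuncts, Lemma 9 gives an exact simulation. Halting therefore reduces to the finite-word problem.

For infinite words, let the automaton of Lemma 9 perform passes forever. It accepts if infinitely many completed passes write a designated state.

Under $\Box(a\to\Diamond_1b)$ alone, sets may be enlarged between rounds. The automaton then simulates exactly the runs in which counters may spontaneously increase. Büchi nonemptiness of such machines is undecidable, as shown by Demri and Lazić [8] following [16].

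Under $\Box(b\to\overleftarrow\Diamond_1a)$ alone, sets may shrink. The automaton then simulates exactly the runs in which counters may spontaneously decrease. For such machines it is undecidable whether some initial configuration has an infinite run [14]. This reduces to Büchi nonemptiness, by letting the machine guess the configuration in non-accepting states. ∎
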